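\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Every blowup solution of the viscous Constantin--Lax--Majda equation is of Type II and resolves into double poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the complex heat equation with quadratic nonlinearity, for functions which extend holomorphically to the upper half-plane. This is the viscous Constantin--Lax--Majda equation
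$$\partial_t\omega=\omega H\omega+\partial_x^2\omega .$$
We describe all its blowup solutions, on the line and on the circle, with no assumption on the size, sign or symmetry of the data. Type I blowup never occurs: $(T-t)\|\omega(t)\|_{L^\infty}\to\infty$. At every time close to $T$, the solution is to leading order a sum of boundedly many rescaled copies of the profile
$$\Theta(y)=-\frac{24y}{(1+y^2)^2},$$
each carried by a double pole in the lower half-plane. The blowup set is finite. At each blowup point, either one pole reaches the real axis along an analytic curve, and the rate is $(T-t)^{-2k}$ with $k\in\mathbb N$, or at least two poles collide along a parabola. Every $k$ occurs. Along the Poisson regularizations of any datum, collisions and the values $k\geq2$ occur at most countably often. The proof has two main arguments: potential theory in complex time, and a rigidity result near singularities which can be approached from a half-plane.
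\end{abstract}

\section{Introduction}

\subsection{Earlier work}

Much of the work on the complex-valued heat equation
\begin{equation}\label{heat}
\partial_tu=\Delta u+u^p
\end{equation}
is motivated by the viscous Constantin--Lax--Majda equation \cite{CLM,Sc}, a model for vortex stretching:
\begin{equation}\label{clm}
\partial_t\omega=\omega H\omega+\partial_x^2\omega,\qquad \omega(0)=\omega_0,\qquad x\in\R\ \text{ or }\ x\in\R/2\pi\mathbb Z .
\end{equation}
Here $\omega$ is real and $H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. Let $\bar\omega$ be the mean of $\omega_0$ on the circle, and let $\bar\omega=0$ on the line. The function $u=\frac12(H\omega-i\omega)$ extends holomorphically to $\{\Im x>0\}$ and solves
\begin{equation}\label{eq}
\partial_tu=\partial_x^2u+u^2+b,\qquad b=\bar\omega^2/4 .
\end{equation}

Let $\A$ be the Banach algebra of functions which are continuous on $\{\Im x\ge0\}$, holomorphic inside, and
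\begin{itemize}
\item[-] tend to $0$ as $|x|\to\infty$, in the case of the line;
\item[-] are $2\pi$-periodic and tend to $0$ as $\Im x\to\infty$, in the case of the circle.
\end{itemize}
Its norm is the supremum, which is attained on the real axis. We call $\omega_0$ \emph{admissible} if $u_0+i\bar\omega/2\in\A$. Every $\omega_0\in H^1$ is admissible. An admissible datum generates a unique maximal solution on an interval $[0,T)$, and $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$ if $T<\infty$ (see Appendix \ref{appA}). The blowup is of \emph{Type I} if $(T-t)\|u(t)\|_{L^\infty}$ is bounded, and of \emph{Type II} otherwise. A real point $a$ is a \emph{blowup point} if $u$ is unbounded near $(a,T)$. We write $S$ for the set of blowup points.

\medskip\noindent
\textbf{(i) The real case.} For real solutions of $\partial_tu=\Delta u+|u|^{p-1}u$ with subcritical $p$, blowup is always of Type I, by Giga and Kohn \cite{GK} and Giga, Matsui and Sasayama \cite{GMS}. The proofs rest on a Lyapunov functional. None is known for complex solutions.

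\medskip\noindent
\textbf{(ii) The complex case.} Guo, Ninomiya, Shimojo and Yanagida \cite{GNSY} gave criteria for global existence and for blowup in \eqref{heat} with $p=2$. Nouaili and Zaag \cite{NZ} constructed a Type I solution whose real and imaginary parts both blow up. Duong constructed such solutions, with a sharp profile for the imaginary part, for integer $p$ in \cite{D1} and for all $p>1$ in \cite{D2}. Harada \cite{H1,H2} related blowup points to the zeros of $\Im u$ and classified profiles under additional hypotheses. These results do not say which behaviors occur for \eqref{clm} itself.

\medskip\noindent
\textbf{(iii) The fluid model.} Schochet \cite{Sc} found explicit solutions of \eqref{clm} on the line with two moving double poles. They blow up when a pole reaches the real axis. Sakajo \cite{S1,S2} studied blowup for particular periodic data by Fourier series. Ambrose, Lushnikov, Siegel and Silantyev \cite{ALSS} extracted the self-similar form of Schochet's singularity and studied other data numerically; see also \cite{LSSA}. To our knowledge, the type, the profile and the blowup set of a general solution of \eqref{clm} were not known.

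\subsection{Statement of the results}

Let $Z(\omega_0)\le\infty$ be the number of sign changes of $\omega_0$. On the circle, points are counted modulo $2\pi$ and differences are taken with real part in $(-\pi,\pi]$.

\begin{theorem}[Description of all blowup solutions]\label{main}
Let $\omega_0$ be admissible, and assume that the solution blows up at time $T<\infty$.
\begin{itemize}
\item[$(i)$] \emph{(Resolution into double poles.)} There is $C>0$ such that, for every $t$ close to $T$, there are points $\phi_j(t)=x_j(t)-i\delta_j(t)$, $1\le j\le J(t)$, with $\delta_j(t)>0$, for which
\begin{equation}\label{resol}
\Big\|u(\cdot,t)+\sum_{j=1}^{J(t)}\Big(\frac6{(\cdot-\phi_j)^2}-\frac{6\dot\phi_j}{5(\cdot-\phi_j)}\Big)\Big\|_{L^\infty}\le\frac C{T-t}.
\end{equation}
Each $\phi_j$ is a holomorphic function of time near $t$, and
$$1\le J(t)\le C,\quad 2J(t)-1\le Z(\omega_0),\quad |\dot\phi_j|\le\frac C{\sqrt{T-t}},\quad |x_j-x_l|\ge\frac{\sqrt{T-t}}C\ \ (j\ne l).$$
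\item[$(ii)$] \emph{(Type II blowup and universal profile.)} The function $\delta=\min_j\delta_j$ satisfies
\begin{equation}\label{dini}
\delta(t)=o(\sqrt{T-t}),\qquad\int^T\frac{\delta(t)}{(T-t)^{3/2}}\,dt<\infty .
\end{equation}
As $t\to T$ we have $\|\omega(t)\|_{L^\infty}\sim\frac{9\sqrt3}2\delta(t)^{-2}$, hence $(T-t)\|\omega(t)\|_{L^\infty}\to\infty$, and
\begin{equation}\label{profile}
\Big\|\omega(\cdot,t)-\sum_j\frac1{\delta_j^2}\Theta\Big(\frac{\cdot-x_j}{\delta_j}\Big)\Big\|_{L^\infty}=o\big(\|\omega(t)\|_{L^\infty}\big),\qquad\Theta(y)=-\frac{24y}{(1+y^2)^2}.
\end{equation}
\item[$(iii)$] \emph{(The blowup set.)} The set $S$ is finite and nonempty, and $u$ is analytic across $(x,T)$ for every real $x\notin S$. Each $a\in S$ is of exactly one of two kinds.

\emph{Simple point.} There is a function $\phi$, holomorphic near $T$, with $\phi(T)=a$, such that for real $x$ near $a$ and $t<T$ near $T$,
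$$u(x,t)=-\frac6{(x-\phi(t))^2}+\frac{6\dot\phi(t)}{5(x-\phi(t))}+O(1).$$
Moreover $\Im\phi(t)\sim-c(T-t)^k$ for some $c>0$ and some integer $k\ge1$, called the order of $a$. The maximum of $|\omega(t)|$ near $a$ is thus asymptotic to $\frac{9\sqrt3}{2c^2}(T-t)^{-2k}$.

\emph{Collision point.} There is $\sigma>0$ such that, for every $t$ close to $T$, two of the points $\phi_j(t)$ are located at $a\pm\sigma\sqrt{T-t}+o(\sqrt{T-t})$.
\end{itemize}
\end{theorem}

The next result shows that the rate $(T-t)^{-2}$ is the rule, that all the rates $(T-t)^{-2k}$ are needed, and that blowup is common.

\begin{theorem}[Which behaviors occur]\label{second}\
\begin{itemize}
\item[$(i)$] Let $\omega_0$ be admissible. For all $h>0$ outside a countable set, the solution with datum $e^{-h|\partial_x|}\omega_0$ either is global or has only simple blowup points of order $1$.
\item[$(ii)$] For every $k\ge1$, there is an admissible datum on the line whose solution has exactly one blowup point, which is simple and of order $k$.
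\item[$(iii)$] On the circle, let $\omega_0\not\equiv0$ be admissible with mean zero. Then the solution with datum $\lambda\omega_0$ blows up for all large $\lambda>0$.
\end{itemize}
\end{theorem}

\begin{remark}
By item $(ii)$ of Theorem \ref{main}, no Type I solution of \eqref{heat} with $p=2$ comes from \eqref{clm}. This applies to the solutions of \cite{NZ,D1,D2}. It also rules out bounded backward self-similar profiles for \eqref{clm} in the admissible class.
\end{remark}

\begin{remark}
A collision uses at least two poles. Hence, if $\omega_0$ changes sign at most twice, there is at most one blowup point, and it is simple.
\end{remark}

\begin{remark}
Items $(i)$ and $(ii)$ of Theorem \ref{main} hold whether or not there are collisions. We do not decide whether collision points exist, and we do not compute the exact rate at such a point.
\end{remark}

\subsection{The strategy of the proof}

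On a high horizontal line, $u$ is almost constant, so it is holomorphic in time in a full disc around $T$. By Hartogs' theorem, the distance to the singularities of $u(\cdot,t)$ then gives a subharmonic function of the complex variable $t$. For real $t<T$, there is no singularity above the real axis. Harmonic measure in a slit disc behaves like $\Re\sqrt{t-T}$, which is exactly the parabolic scale. This has two consequences.
\begin{itemize}
\item[-] The singularities cannot stay at depth $c\sqrt{T-t}$. This excludes Type I blowup.
\item[-] At scales smaller than $\sqrt{T-t}$, limits of $u$ are bounded entire functions of time, hence stationary. The only nonzero stationary limit is the double pole.
\end{itemize}
We then show that a solution close to a double pole, at some distance from it, really has a moving pole. Each pole near the real axis forces a sign change of $\omega$, so Sturm's theorem bounds their number.

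Several ideas come from elsewhere. Complex time was used in blowup problems by Masuda \cite{Ma}. Our harmonic measure argument is the borderline case of the classical $\cos\pi\rho$ theorem \cite{Hay}. Moving pole expansions go back to \cite{WTC}; they were constructed for wave equations in \cite{KL} and studied formally for the quadratic heat equation in \cite{FKW}. Lemma \ref{universal} is a holomorphic version of the point selection argument of \cite{PQS}. The zeros of $\Im u$ were used to count blowup points in \cite{H1}.

The paper is organized as follows. Section \ref{formal} derives the profile formally. Section \ref{proof} proves Theorem \ref{main}, assuming Proposition \ref{key}, which is proved in Section \ref{seckey}. Section \ref{secsecond} proves Theorem \ref{second}.

\section{Derivation of the profile (formal approach)}\label{formal}

This section is not used in the proofs.

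\subsection{Inner expansion}

Let $\xi=x-\phi(t)$ and look for $u=c_2\xi^{-2}+c_1\xi^{-1}+\cdots$. The terms in $\xi^{-4}$ and $\xi^{-3}$ in \eqref{eq} give
$$6c_2+c_2^2=0,\qquad 2c_2\dot\phi=2c_1+2c_1c_2 .$$
So $c_2=-6$ and $c_1=\frac65\dot\phi$. A term $\xi^4\log\xi$ appears in general, so the singularity is a weak branch point; we still call it a pole. If $\phi=x_0-i\delta$, the leading term of $\omega=-2\Im u$ is $\delta^{-2}\Theta((x-x_0)/\delta)$.

\subsection{Outer expansion}

Different poles interact at the parabolic scale. For $b=0$ and $\tau=T-t$, the function
$$u=-\frac{24\sigma^2\tau}{(x^2-\sigma^2\tau)^2}-\frac{12+\frac65\sigma^2}{x^2-\sigma^2\tau},\qquad\sigma^2=30\pm10\sqrt6,$$
solves \eqref{eq}. Schochet's solutions are its complex translates. Its higher pole has imaginary part $\sigma\Re\sqrt{t-T}$. This shows the scale of the bound \eqref{tube} below, and is the model for a collision.

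\section{The proof of Theorem \ref{main}}\label{proof}

We translate time so that blowup occurs at $t=0$ and the datum is given at $t=-T$. We write $\tau=-t$ for real $t<0$, and we always take $\Re\sqrt t\ge0$.

\subsection{Formulation of the problem}

Let $\D=\{t\in\C:|t|<T/2\}$. The norm of $u_0(\cdot+ih)+i\bar\omega/2$ in $\A$ tends to $0$ as $h\to\infty$. By Lemma \ref{cauchy}, there is therefore $h_0>0$ such that $u$ extends holomorphically to
$$\Omega_0=\{\Im x>h_0\}\times\D .$$
An open subset of $\C\times\D$ is called \emph{upper} if it contains $\Omega_0$ and is stable under $x\mapsto x+iy$ for $y>0$. Upper sets are connected, and the intersection of two upper sets is upper. Hence there is a largest upper set $\Omega$ to which $u$ extends holomorphically. The extension solves \eqref{eq}.

Points of $(\C\times\D)\setminus\Omega$ are called \emph{singular}. By Lemma \ref{cauchy},
\begin{equation}\label{realtime}
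(x,t)\in\Omega\quad\text{if }\Im x>0\text{ and }t\in(-T/2,0).
\end{equation}
For $a\in\R$ and $h>0$, let $R_{a,h}(t)$ be the distance from $a+ih$ to $\{x:(x,t)\text{ is singular}\}$.

\begin{lemma}\label{hartogs}
If $\{\Im x>h/2\}\times\D'\subset\Omega$ for a disc $\D'$, then $-\log R_{a,h}$ is subharmonic on $\D'$ (possibly identically $-\infty$).
\end{lemma}

\begin{proof}
Expand $u=\sum c_n(t)(x-a-ih)^n$. By Hartogs' theorem \cite{Sh}, the domain of normal convergence of this series is $\{|x-a-ih|<R^*(t)\}$, where $-\log R^*$ is subharmonic. Cauchy's estimates give $R^*\ge R_{a,h}$. The union of this domain with $\Omega_0$ and $\{\Im x>h/2\}\times\D'$ is an upper set to which $u$ extends. Hence $R^*\le R_{a,h}$.
\end{proof}

\begin{lemma}[Location of the singularities]\label{location}
Let $h=2h_0$. There are $\sigma_1,r_1>0$, depending only on $h_0$ and $\D$, with the following properties.
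\begin{itemize}
\item[$(i)$] Every singular point with $|t|\le r_1$ satisfies
\begin{equation}\label{tube}
\Im x\le\sigma_1\Re\sqrt t .
\end{equation}
\item[$(ii)$] If $a\in\R$ and $(a,0)$ is singular, then
$$\int_0^{r_1}\min\big(R_{a,h}(-\tau)-h,\,h\big)\,\tau^{-3/2}\,d\tau<\infty .$$
\end{itemize}
\end{lemma}

\begin{proof}
Fix $a\in\R$. The function $V=\log(h/R_{a,h})$ is subharmonic on $\D$ and at most $\log2$. Put $g=\min(R_{a,h}-h,h)$. By \eqref{realtime}, on the negative axis we have $g\ge0$ and $V\le-g/(2h)$.

Consider $V(z^2)$ on the half-disc $\{\Re z>0,\ |z|<\eta_0\}$, with $\eta_0=\sqrt T/2$. Seen from a point with $|z|\le\eta_0/2$, the harmonic measure of the arc is at most $C\Re z$. Its density at $i\eta$ is at least $c\,\eta^{-2}\Re z$ when $|z|\le|\eta|\le\eta_0/2$. Therefore
\begin{equation}\label{harm}
V(z^2)\le\Big(C-c\int_{|z|}^{\eta_0/2}\frac{g(-\eta^2)}{\eta^2}\,d\eta\Big)\Re z .
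\end{equation}
In particular $V(t)\le C\Re\sqrt t$ for $|t|\le r_1=\eta_0^2/4$; at $t=0$ this follows from the sub-mean value inequality. Thus $R_{a,h}\ge h-Ch\Re\sqrt t$. Since $a$ is arbitrary, $(i)$ follows.

If the integral in $(ii)$ diverges, then \eqref{harm} gives $V<0$ almost everywhere on a small circle around $0$. So $V(0)<0$, that is, $R_{a,h}(0)>h$, and $(a,0)$ is not singular.
\end{proof}

On the line we also need control at infinity. As $|\Re x|\to\infty$, $u$ tends to $0$ on $\Omega_0$, locally uniformly in $t$. By Lemma \ref{small} below and scaling, there are $L_0,r_2>0$ such that
\begin{equation}\label{tail}
\{|\Re x|>L_0,\ \Im x>-1\}\times\{|t|<r_2\}\subset\Omega,\ \text{ and $u$ is bounded on this set.}
\end{equation}

\subsection{The key proposition}

Let $B=\{|\Re x|<2,\ |\Im x|<2\}$. The \emph{slit} below a point $\phi\in\C$ is the half-line $\phi-i[0,\infty)$.

\begin{proposition}[Local alternative]\label{key}
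There is a universal $N\ge10$ with the following property. Let $|b|\le N^{-4}$, and let $u$ be a holomorphic solution of \eqref{eq} on
$$\{|\Re x|<N,\ \Im x>1/N\}\times\{|t|<N^2\}.$$
Then one of the following holds.
\begin{itemize}
\item[$(a)$] $u$ extends holomorphically to $B\times\{|t|<1\}$, where $|u|\le1$.
\item[$(b)$] There is a holomorphic function $\phi$ on $\{|t|<1\}$, with $\Im\phi<1$ and $|\dot\phi|\le1/10$, such that $u$ extends holomorphically to the points of $B\times\{|t|<1\}$ off the slit below $\phi(t)$. At these points,
$$\Big|u+\frac6{(x-\phi)^2}-\frac{6\dot\phi}{5(x-\phi)}\Big|\le1 .$$
\end{itemize}
\end{proposition}

The proof is given in Section \ref{seckey}. We call $(x_0,t_0,\rho)\in\C\times\D\times(0,\infty)$ a \emph{window} if $|b|(N\rho)^4\le1$ and
$$\{|\Re(x-x_0)|<N\rho,\ \Im(x-x_0)>\rho/N\}\times\{|t-t_0|<N^2\rho^2\}\subset\Omega .$$
Its \emph{box} is $(x_0+\rho B)\times\{|t-t_0|<\rho^2\}$. By scaling, either the box has no singular point and $|u|\le\rho^{-2}$ on it, or
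\begin{equation}\label{exp}
|\dot\phi|\le\frac1{10\rho},\qquad\Big|u+\frac6{(x-\phi)^2}-\frac{6\dot\phi}{5(x-\phi)}\Big|\le\frac1{\rho^2}
\end{equation}
on the box, off the slit below $\phi(t)$. In the second case, the singular points of the box are exactly its points on the slit. Indeed, the other points can be added to an upper set, $u$ is unbounded at the tip, and points below a singular point are singular. If $(\phi(t),t)$ lies in the box, we call it a \emph{pole}. A box contains at most one pole at each time.

\subsection{The proof of items $(i)$ and $(ii)$}

\textit{Step 1: Windows at real times.} Let $t_0=-\tau$ and $\rho=c_0\sqrt\tau$. If $|t-t_0|<N^2\rho^2\le\tau/2$, then
$$\Re\sqrt t\le|t-t_0|/\sqrt\tau\le N^2c_0\rho .$$
Fix $c_0$ with $N^2c_0^2\le1/2$ and $\sigma_1N^3c_0\le1$. By \eqref{tube}, $(x_0,-\tau,\rho)$ is a window for every $x_0\in\R$ and every small $\tau$.

Let $\phi_j=x_j-i\delta_j$ be the poles at time $-\tau$ with $\delta_j<\rho$. We have $\delta_j>0$, because $u(\cdot,-\tau)$ is bounded in the upper half-plane. The window centered at $x_j$ shows that $|x_j-x_l|\ge2\rho$ for $l\ne j$.

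\medskip\noindent
\textit{Step 2: Counting the poles.} At $x=x_j\pm\delta_j$ we have $-6(x-\phi_j)^{-2}=\pm3i\delta_j^{-2}$. By \eqref{exp}, $u$ differs from this value by less than $2\delta_j^{-2}$. Hence
$$\omega(x_j-\delta_j,t)>0>\omega(x_j+\delta_j,t).$$
The intervals $[x_j-\delta_j,x_j+\delta_j]$ are disjoint. So $J$ poles force at least $2J-1$ sign changes of $\omega(t)$.

Equation \eqref{clm} is a linear parabolic equation for $\omega$, whose potential $H\omega$ is bounded on compact time intervals. We use Sturm's theorem \cite{An,Mat}: for such an equation the number of sign changes does not increase, on the circle, on the line, or on a compact interval at whose ends the solution does not vanish. This gives $2J(t)-1\le Z(\omega_0)$.

For $t<0$ near $0$, the function $\omega(t)$ is real-analytic, since no real point is singular. It is not identically zero, since the solution blows up. On the circle it thus has finitely many sign changes, and $J(t)$ is bounded.

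On the line, choose $a_-<-L_0-1$ and $a_+>L_0+1$ such that $\omega(a_\pm,\cdot)\not\equiv0$. By \eqref{tail}, these two functions of $t$ are analytic across $0$, so they have no zero in some interval $(-\epsilon,0)$. The intervals $[x_j-\delta_j,x_j+\delta_j]$ lie in $[a_-,a_+]$, and again $J(t)$ is bounded.

\medskip\noindent
\textit{Step 3: Proof of \eqref{resol}.} Let $x\in\R$ and use the window centered at $x$. If $|x-\phi_j|<\rho$ for some $j$, then \eqref{exp} holds with $\phi=\phi_j$, and all other poles are at distance at least $2\rho$ from $x$. Otherwise $|u(x,t)|\le8\rho^{-2}$. A pole at distance at least $\rho$ contributes $O(\rho^{-2})$ to the sum in \eqref{resol}. Since $J(t)$ is bounded, \eqref{resol} follows.

\medskip\noindent
\textit{Step 4: A singular point $(a,0)$ attracts a pole of depth $o(\sqrt\tau)$.} Let $a\in\R$ with $(a,0)$ singular. With $h=2h_0$, put
$$G(\tau)=\min\big(R_{a,h}(-\tau)-h,\ \rho/2\big)\ge0 .$$
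If $G(\tau)<\rho/2$, the singular point nearest to $a+ih$ lies in the box of a window from Step 1. Being nearest, it is the tip of its slit. So it is one of the poles $\phi_j$, and
\begin{equation}\label{near}
\delta_j\le G(\tau),\qquad|x_j-a|^2\le(h+G(\tau))^2-h^2 .
\end{equation}
This pole persists during a time $\rho^2$, with speed at most $1/\rho$. Therefore
$$G(\tau')\le G(\tau)+C|\tau'-\tau|/\sqrt\tau\qquad\text{for }|\tau'-\tau|<\rho^2 .$$
The same inequality is obvious if $G(\tau)=\rho/2$.

Consequently, if $G(\tau')\ge\epsilon\sqrt{\tau'}$, then $G\ge\epsilon\sqrt{\tau'}/2$ on an interval of length $c\epsilon\tau'$ around $\tau'$. Such an interval contributes at least $c\epsilon^2$ to $\int_0G(\tau)\tau^{-3/2}d\tau$, which is finite by Lemma \ref{location}. Hence $G(\tau)=o(\sqrt\tau)$. By \eqref{near}, at every small $\tau$ there is a pole with $\delta_j=o(\sqrt\tau)$ and $x_j=a+o(1)$.

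\medskip\noindent
\textit{Step 5: Conclusion.} By Step 4 and \eqref{exp}, $a\in S$ whenever $(a,0)$ is singular. The converse is clear. Hence
$$S=\{a\in\R:(a,0)\text{ is singular}\}.$$
This set is nonempty, by compactness and \eqref{tail}, so $J(t)\ge1$. It is finite, by Steps 2 and 4. Step 4 also gives \eqref{dini}.

Finally, take the imaginary part in \eqref{resol}. The left-hand side of \eqref{profile} is at most
$$\frac C{\delta\sqrt\tau}+\frac C\tau=o(\delta^{-2}).$$
The $j$-th term of the sum in \eqref{profile} is $O(1/\tau)$ for $|x-x_j|\ge\rho$, and $\max|\Theta|=9\sqrt3/2$. This gives the asymptotics of $\|\omega(t)\|_{L^\infty}$. Items $(i)$ and $(ii)$, and the first sentence of $(iii)$, are proved.

\subsection{The proof of item $(iii)$}\label{seccoll}

Let $a\in S$; we may assume $a=0$. Let $\sigma(r)$ be the least $s\ge0$ such that $\Im x\le s\Re\sqrt t$ at all singular points with $|\Re x|\le\sqrt r$ and $|t|\le r$. By \eqref{tube}, $\sigma(r)$ decreases to a finite limit $\sigma\ge0$ as $r\downarrow0$.

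\medskip\noindent
\textbf{The case $\sigma=0$.} Choose $r$ small with $\sigma(r)\le N^{-2}$. Then $(0,0,\sqrt r/N)$ is a window. The point $(0,0)$ is singular and the points above it are not, so it is a pole. The function $\Im\phi(t)$ is real-analytic, negative for $t<0$ and zero at $t=0$. Hence $\Im\phi\sim-c\tau^k$, and $a$ is simple.

\medskip\noindent
\textbf{The case $\sigma>0$.} We write $t=z^2$ with $\Re z\ge0$.

\medskip\noindent
\textit{Step 1: An almost extremal singular point at every scale.} We claim that for every small $r$ there is a singular point $(x_r,z_r^2)$ with
\begin{equation}\label{extremal}
|z_r|=r,\qquad\Re z_r>0,\qquad|x_r|\le Cr,\qquad\Im x_r\ge(\sigma-o(1))\Re z_r .
\end{equation}
Let $K=K(r)\to\infty$ so slowly that $\sigma(r)\le\sigma+1/K$ and $h:=Kr=o(\sqrt r)$. By the definition of $\sigma$, there is a singular point $(x',z'^2)$ with
$$|\Re x'|\le r/2,\qquad|z'|\le r/2,\qquad\Im x'>(\sigma-1/K)\Re z' .$$
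Put $a'=\Re x'$ and $V=h\log(h/R_{a',h})$. By \eqref{tube} and Lemma \ref{hartogs}, $V$ is subharmonic for $|t|<4r^2$, and $V\le0$ for real $t\le0$. Also $V(z'^2)\ge\Im x'$. By the maximum principle in the half-disc of radius $r$, there is $z_r$ with $|z_r|=r$, $\Re z_r>0$ and
$$V(z_r^2)>(\sigma-1/K)\Re z_r .$$

Let $x_r=a'+\xi+iy$ be the singular point nearest to $a'+ih$ at time $z_r^2$. Since $V(z_r^2)>0$, we have $|\xi|<h$ and $y>0$. Hence $y\le(\sigma+1/K)\Re z_r$. From $-\log(1-s)\le s+s^2$ for small $s$, we get
$$V(z_r^2)=-\frac h2\log\Big(1-\frac{2y}h+\frac{y^2+\xi^2}{h^2}\Big)\le y-\frac{\xi^2}{2h}+\frac{2y^2}h .$$
The last term is at most $CK^{-1}\Re z_r$. Therefore $y\ge(\sigma-C/K)\Re z_r$ and $\xi^2\le Chr/K=Cr^2$. This proves \eqref{extremal}.

\medskip\noindent
\textit{Step 2: These points lie on parabolas.} Rescale $x$ and $z$ by the factor $1/r$. Let $\Re z_0\ge0$, $\Lambda^{-1}\le|z_0|\le\Lambda$ and $\xi_0\in[-\Lambda,\Lambda]$. For $t$ near $z_0^2$,
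$$|\Re\sqrt t-\Re z_0|\le|t-z_0^2|/|z_0| .$$
Since $\sigma(r)\to\sigma$, there is $c_1>0$, depending only on $\sigma$ and $N$, such that
\begin{equation}\label{window}
(\xi_0+i\sigma\Re z_0,\ z_0^2,\ c_1|z_0|)\quad\text{is a window for }r\le r(\Lambda).
\end{equation}

Thus $x_r$ lies on the slit of a pole. We replace it by this pole, which preserves \eqref{extremal}. As a function of $z$, the pole $\phi_r(z)$ is holomorphic and uniformly bounded on a disc $|z-z_r|<c_2$. The function
$$F_r(z)=\sigma(r)\Re z-\Im\phi_r(z)$$
is harmonic on this disc and nonnegative where $\Re z\ge0$. By \eqref{extremal}, $F_r(z_r)=o(\Re z_r)$.

If $\Re z_r\le c_2/4$, put $z_*=c_2/4+i\Im z_r$. Harnack's inequality in the disc of center $z_*$ and radius $c_2/4$ gives $F_r(z_*)\le CF_r(z_r)/\Re z_r$. If $\Re z_r>c_2/4$, put $z_*=z_r$. In both cases $F_r(z_*)\to0$. By the minimum principle, every limit of $F_r$ vanishes identically. So every sequence $r\to0$ has a subsequence along which
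\begin{equation}\label{parabola}
\phi_r(z)\to\gamma+i\sigma z\qquad\text{for some }\gamma\in\R .
\end{equation}

Take any point $z_0$ of the disc with $\Re z_0\ge0$. By \eqref{parabola}, $\phi_r(z_0)$ tends to the center of a window \eqref{window}. Hence the pole persists on the disc $|z-z_0|<c_2|z_0|$, and \eqref{parabola} holds there by Vitali's theorem. Repeating this finitely many times, we obtain \eqref{parabola} near any given $z\ne0$ with $\Re z\ge0$.

\medskip\noindent
\textit{Step 3: The vertex is $a$.} Suppose that two families of poles converge, along the same sequence, to $\gamma+i\sigma z$ and $\gamma'+i\sigma z$. At a real $z_0$ with $c_1z_0>|\gamma-\gamma'|$, both lie in one box. So they coincide, and $\gamma=\gamma'$.

Return to the original variables and put $\gamma(r)=\Re(x_r-i\sigma z_r)=O(r)$. Applying the last remark to the families issued from $x_r$ and $x_{r/2}$, we find $\gamma(r)-\gamma(r/2)=o(r)$. Summing over dyadic scales gives $\gamma(r)=o(r)$. Hence $\gamma=0$ in \eqref{parabola}, for every subsequence. We have shown that, for each fixed $z\ne0$ with $\Re z\ge0$,
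\begin{equation}\label{poles}
\text{at time $r^2z^2$ there is a pole at }\ i\sigma rz+o(r).
\end{equation}
Taking $z=\mp i$ gives two poles at time $-r^2$, located at $\pm\sigma r+o(r)$. So $a$ is a collision point. Near a simple point there is only one pole, so the two kinds exclude each other. This concludes the proof of Theorem \ref{main}, assuming the results of the next section.

\section{The proof of Proposition \ref{key}}\label{seckey}

This section is independent of Section \ref{proof}. Here $b$ may be any complex constant.

\subsection{A priori estimates}

\begin{lemma}[Universal bound]\label{universal}
Let $u$ be a holomorphic solution of \eqref{eq} on $\{|x|<d,\ |t|<d^2\}$, with $|b|d^4\le1$. Then $|u(0,0)|\le Cd^{-2}$, with $C$ universal.
\end{lemma}

\begin{proof}
Shrinking $d$, we may assume that $u$ is bounded. Put $e(x,t)=d-\max(|x|,|t|^{1/2})$, and let $e^2|u|$ attain its maximum $M$ at $(x_1,t_1)$. Put $e_1=e(x_1,t_1)$. On the polydisc centered at this point with radii $e_1/2$ and $e_1^2/4$, we have $|u|\le4Me_1^{-2}$. Cauchy's estimates and the equation at $(x_1,t_1)$ give $M^2e_1^{-4}\le CMe_1^{-4}+|b|$. Hence $M\le C$.
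\end{proof}

In the next two lemmas we solve \eqref{eq} in the $x$ direction, using Lemma \ref{sideways}.

\begin{lemma}[Solutions close to zero]\label{small}
For every $L\ge1$ there are $\epsilon_0,C>0$ with the following property. Let $u$ be a holomorphic solution of \eqref{eq} on $\{|x|<1/2,\ |t|<5\}$, with $|u|,|b|\le\epsilon\le\epsilon_0$. Then $u$ extends holomorphically to $\{|x|<L,\ |t|<2\}$, where $|u|\le C\epsilon$.
\end{lemma}

\begin{proof}
The pair $(E,P)=(u,\partial_xu)$ solves
$$E=u(0,t)+\int_0^xP,\qquad P=\partial_xu(0,t)-bx+\int_0^x(\partial_tE-E^2).$$
Lemma \ref{sideways} gives a solution for $|x|<L$. It agrees with $(u,\partial_xu)$, because the system determines all $x$-derivatives at $x=0$.
\end{proof}

\begin{lemma}[Solutions close to the double pole]\label{pole}
For $1\le\ell\le L-1$ there are $\epsilon_0,C>0$ with the following property. Let $u$ be a holomorphic solution of \eqref{eq} on $\{|x-i\ell|<1/2,\ |t|<5\}$, with $|u+6x^{-2}|,|b|\le\epsilon\le\epsilon_0$. Then there is a holomorphic function $\phi$ on $\{|t|<1\}$, with $|\phi|+|\dot\phi|\le C\epsilon$, such that $u$ extends holomorphically to $\{|x-\phi(t)|<L,\ |t|<1\}$ off the slit below $\phi(t)$. On this set,
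\begin{equation}\label{poleexp}
\Big|u+\frac6{(x-\phi)^2}-\frac{6\dot\phi}{5(x-\phi)}\Big|\le C\epsilon .
\end{equation}
If $u$ depends holomorphically on parameters, so does $\phi$.
\end{lemma}

\begin{proof}
We fix the position of the singularity by a hodograph transformation. Write $u=-6w^{-2}$, with $w=x+O(\epsilon)$. Then
$$w_t=w_{xx}+\frac{3(1-w_x^2)}w+\frac{bw^3}{12}.$$
Near $w_0=i\ell$, invert $w(\cdot,t)$ to obtain $x=X(w,t)$. Put $E=1-X_w^{-2}$ and $P=X_t$. Both are $O(\epsilon)$ at $w=w_0$ for $|t|<4$. Since $w_x=(1-E)^{1/2}$, $w_t=-w_xP$ and $w_{xx}=-E_w/2$, we obtain
\begin{equation}\label{hodo}
E_w-\frac6wE=2(1-E)^{1/2}P+\frac{bw^3}6,\qquad P_w=\frac12(1-E)^{-3/2}E_t .
\end{equation}
Let $w=e^\zeta$, where $\zeta$ runs over the half-strip
$$G=\{\Re\zeta<\log(4L),\ |\Im\zeta-\pi/2|<2\pi\},$$
and let $\zeta_0=\log\ell+i\pi/2$. Integrate \eqref{hodo} from $\zeta_0$, using the kernel $e^{6(\zeta-\zeta')}$ in the first equation. For $\zeta'\in[\zeta_0,\zeta]$ this kernel is bounded by $(4L)^6$. The image of the segment in the $w$-plane has length at most $30L$. So Lemma \ref{sideways} applies with $m(\zeta)=e^\zeta$. As in Lemma \ref{small}, it extends $(E,P)$ to $G\times\{|t|<2\}$, with $|E|+|P|\le C\epsilon$. We extend $X$ by integrating $X_w=(1-E)^{-1/2}$. The identity $X_t=P$ persists.

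The right-hand side of the first equation in \eqref{hodo} is $O(\epsilon)$. Integrating inwards along rays gives $E=O(\epsilon|w|)$. Hence $X$ has a limit $\phi(t)=O(\epsilon)$ as $w\to0$, and $X=\phi+w+O(\epsilon|w|^2)$. By Cauchy's estimate in $t$, $P=\dot\phi+O(\epsilon|w|^2)$ for $|t|<1$. The right-hand side is therefore $2\dot\phi+O(\epsilon|w|)$. A second integration gives
$$E=-\tfrac25\dot\phi\,w+O(\epsilon|w|^2),\qquad X-\phi=w-\tfrac1{10}\dot\phi\,w^2+O(\epsilon|w|^3).$$

In particular $\log(X-\phi)=\zeta+O(\epsilon)$ on $G$. By Rouch\'e's theorem, this map has a holomorphic inverse close to the identity on $\{\Re\zeta<\log L,\ |\Im\zeta-\pi/2|<\pi\}$. So $w$ is a holomorphic function of $t$ and of $\xi=x-\phi(t)$ in the slit disc, and
$$w=\xi+\tfrac1{10}\dot\phi\,\xi^2+O(\epsilon|\xi|^3).$$
The function $-6w^{-2}$ extends $u$ and satisfies \eqref{poleexp}. Each step preserves holomorphic dependence on parameters.
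\end{proof}

\subsection{The conclusion of Proposition \ref{key}}

Suppose that there are counterexamples $u_N$ with $N\to\infty$. By Lemma \ref{universal} and Montel's theorem, a subsequence converges locally uniformly on $\{\Im x>0\}\times\C$ to a function $U$ with
$$U_t=U_{xx}+U^2,\qquad|U(x,t)|\le C(\Im x)^{-2}.$$
For fixed $x$, $U$ is a bounded entire function of $t$. So it does not depend on $t$, and $U''+U^2=0$. The first integral $U'^2+\frac23U^3$ tends to $0$ as $\Im x\to\infty$, hence vanishes. Where $U\ne0$, this says that $(-6/U)^{1/2}$ has derivative $\pm1$. Therefore
$$U=0\qquad\text{or}\qquad U=-\frac6{(x-x_1)^2}\quad\text{with }\Im x_1\le0 .$$
In the first case, Lemma \ref{small}, centered at $x=i$ and with $L=5$, gives $(a)$ for large $N$. In the second case, Lemma \ref{pole}, applied to $u_N(x_1+\cdot)$ with $\ell=1+|x_1|$ and $L=\ell+5$, gives $(b)$ for large $N$. This contradiction proves the proposition.

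\section{The proof of Theorem \ref{second}}\label{secsecond}

\textit{Proof of item $(i)$.} The datum $e^{-h|\partial_x|}\omega_0$ corresponds to $u_0(\cdot+ih)$. So all these solutions are vertical translates of one holomorphic function. Fix $h>0$ for which blowup occurs. Let $u$ be this solution, and use the notation of Section \ref{proof}.

Suppose first that there is a collision point, and let $\sigma>0$ be the largest of the constants of Section \ref{seccoll} over $S$. By compactness and \eqref{tail}, all singular points satisfy $\Im x\le(\sigma+o(1))\Re\sqrt t$ as $t\to0$. For small $\epsilon>0$, let $t_\epsilon\ge0$ be the maximal time of $u(\cdot+i\epsilon)$. At real times before $t_\epsilon$, no pole lies above the height $\epsilon$. By \eqref{poles} with $z=1$, $t_\epsilon$ is finite and $\sigma\sqrt{t_\epsilon}\le(1+o(1))\epsilon$.

If $a'$ is a blowup point of $u(\cdot+i\epsilon)$, then $(a'+i\epsilon,t_\epsilon)$ is singular. Hence $\epsilon=(\sigma+o(1))\sqrt{t_\epsilon}$. As in \eqref{window}, $(a'+i\epsilon,t_\epsilon,c_1\sqrt{t_\epsilon})$ is a window, so $a'$ is simple. Thus there is no collision for the parameter $h+\epsilon$.

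Suppose next that all blowup points of $u$ are simple. By continuous dependence on the data, the blowup time $t'_\epsilon\le0$ for the parameter $h-\epsilon$ tends to $0$ with $\epsilon$. A blowup point $a'$ of that solution gives a singular point $(a'-i\epsilon,t'_\epsilon)$, with no singular point above it. By compactness and \eqref{tail}, it is close to $S\times\{0\}$. So $a'-i\epsilon=\phi(t'_\epsilon)$, where $\phi$ is the pole attached to a point of $S$. In particular $t'_\epsilon\ne0$, and thus $\Im\dot\phi(t'_\epsilon)\ne0$ for small $\epsilon$. Hence $a'$ is simple of order $1$.

The set of parameters with a collision consists of points isolated from the right. The set of the remaining exceptional parameters consists of points isolated from the left. Both sets are countable.

\medskip\noindent
\textit{Proof of item $(ii)$.} We perturb the stationary solution $Q=-6x^{-2}$. For $f\in C_c^\infty(0,\infty)$, a direct computation shows that
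$$v_f(x,t)=\int f(\kappa)\,e^{i\kappa x-\kappa^2t}\Big(\frac{15}{x^3}-\frac{15i\kappa}{x^2}-\frac{6\kappa^2}x+i\kappa^3\Big)d\kappa$$
solves the linearized equation $v_t=v_{xx}+2Qv$. Choose $f_0,\dots,f_k$ such that the matrix $(\int f_j\kappa^{2l}d\kappa)_{0\le j,l\le k}$ is invertible.

For small $\alpha\in\C^{k+1}$, solve \eqref{eq} with $b=0$ on $\{\Im x\ge1\}$, with datum $Q+\sum\alpha_jv_{f_j}$ at $t=-10$. By Lemma \ref{cauchy}, the solution $u_\alpha$ is holomorphic in $\alpha$ and for $|t|<6$. It is $O(|\alpha|)$-close to $Q$ and tends to $0$ as $|x|\to\infty$.

Apply Lemma \ref{small} at the points $a+2i$ with $|a|$ large, and Lemma \ref{pole} with $\ell=2$ and $L$ large. For $|t|<1$, $u_\alpha$ extends to $\{\Im x>-1\}$ off the slit below a point $\phi_\alpha(t)$, and it still tends to $0$ at infinity. Differentiating \eqref{poleexp} at $\alpha=0$ gives
$$v_{f_j}=-12x^{-3}\,\partial_{\alpha_j}\phi_\alpha+O(|x|^{-1}),\qquad\text{hence}\qquad\partial_{\alpha_j}\phi_\alpha(t)\big|_{\alpha=0}=-\frac54\int f_j(\kappa)e^{-\kappa^2t}d\kappa .$$
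So the map from $\alpha$ to the $k$-jet of $\phi_\alpha$ at $t=0$ is locally invertible. Choose $\alpha$ such that
$$\phi_\alpha(t)=-i\epsilon(-t)^k+O(t^{k+1})$$
with $\epsilon>0$ small. For small $t<0$ the pole lies in the lower half-plane, so $u_\alpha(t)\in\A$. Starting from such a time, we obtain the required solution.

\medskip\noindent
\textit{Proof of item $(iii)$.} As a function of $e^{ix}$ in the unit disc, $u_0$ is nonconstant and vanishes at the origin. So it takes a value $m>0$ at some $x_*$ with $\Im x_*>0$.

Suppose that, along a sequence $\lambda\to\infty$, the solution $u_\lambda$ with datum $\lambda u_0$ exists on $[0,1/(m\lambda))$. Then $v_\lambda(x,t)=\lambda^{-1}u_\lambda(x,t/\lambda)$ solves
$$v_t=\lambda^{-1}v_{xx}+v^2,\qquad v(0)=u_0,$$
on $[0,1/m)$. Lemma \ref{cauchy} gives a height $h_0$, independent of $\lambda$, above which $v_\lambda$ is holomorphic and uniformly bounded for $|\arg t|<\pi/4$, $|t|<2/m$. There $\lambda^{-1}\partial_x^2v_\lambda\to0$ by Cauchy's estimates, so $v_\lambda\to u_0/(1-tu_0)$.

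The proof of Lemma \ref{location}$(i)$ does not use the equation. It shows that all the $v_\lambda$ are holomorphic on one connected set
$$\big\{\Im x>\sigma_1\Re\sqrt{t-1/m},\ \ |t-1/m|<r_1\big\}.$$
They are locally uniformly bounded there, by Lemma \ref{universal} applied to $u_\lambda$ with $d=c\lambda^{-1/2}$. By Vitali's theorem, $u_0/(1-tu_0)$ is holomorphic at $(x_*,1/m)$. This is false, so blowup occurs for all large $\lambda$.

\appendix

\section{The Cauchy problem}\label{appA}

Put $\mu=-i\bar\omega/2$ and $u=\mu+v$. Since $b=-\mu^2$, equation \eq ref{eq} becomes $v_t=v_{xx}+2\mu v+v^2$. If $v$ takes values in $\A$, then $\omega=-2\Im u$ satisfies $H\omega=2\Re u$, and the imaginary part of \eqref{eq} is \eqref{clm}.

\begin{lemma}\label{cauchy}
Let $\nu>0$ and $q\in\C+\A$, and consider $v_t=\nu v_{xx}+qv+v^2$ with $v(0)=v_0\in\A$.
\begin{itemize}
\item[$(i)$] There is a unique maximal solution $v\in C([0,T),\A)$. It is holomorphic near every $t\in(0,T)$ and depends continuously on $v_0$. If $T<\infty$, then $\|v(t)\|\to\infty$ as $t\to T$.
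\item[$(ii)$] For every $T_1>0$ there are $\epsilon,C>0$, depending only on $T_1$ and $\|q\|$, with the following property. If $\|v_0\|\le\epsilon$, then $v$ extends holomorphically to $\{|\arg t|<\pi/4,\ |t|<T_1\}$, depends holomorphically on $v_0$, and satisfies $\|v(t)\|\le C\|v_0\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|\arg t|<\pi/4$, the operator $e^{\nu t\partial_x^2}$ is a convolution along horizontal lines. It maps $\A$ to itself with norm at most $2$, and is holomorphic in $t$. Write Duhamel's formula along the segment $[0,t]$. For $(i)$, it is a contraction on a sector whose radius depends only on $\|v_0\|$ and $\|q\|$. For $(ii)$, it is a contraction on a small ball for the norm $\sup e^{-M|t|}\|v(t)\|$, with $M=8(1+\|q\|)$.
\end{proof}

When $q$ is constant, uniqueness shows that the flow commutes with $v\mapsto v(\cdot+ih)$ for $h>0$.

\section{A Cauchy--Kovalevskaya lemma}

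The following lemma is proved by Nagumo's method of weighted norms, as in \cite{Wa}. All integrals are along segments.

\begin{lemma}\label{sideways}
Let $G\subset\C$ be a convex domain and $\zeta_0\in G$. Let $m$ be holomorphic and nonvanishing on $G$, and let $k$ be holomorphic on $G\times G$. Assume that, for some $L\ge1$,
$$\ell(\zeta):=\int_{\zeta_0}^\zeta|m|\,|d\zeta'|\le L,\qquad|k(\zeta,\zeta')|\le L\quad\text{for }\zeta'\in[\zeta_0,\zeta].$$
Let $f(E,P)$, $g_1(E)$, $g_2(E)$ be holomorphic near the origin, with $f(0,0)=g_2(0)=0$. Then there are $\epsilon_0,C>0$ with the following property. If $E_0,P_0$ are holomorphic on $G\times\{|t|<4\}$ and bounded by $\epsilon\le\epsilon_0$, then the system
\begin{align*}
E(\zeta,t)&=E_0(\zeta,t)+\int_{\zeta_0}^\zeta k(\zeta,\zeta')\,f(E,P)\,m\,d\zeta',\\
P(\zeta,t)&=P_0(\zeta,t)+\int_{\zeta_0}^\zeta\big(g_1(E)\,\partial_tE+g_2(E)\big)\,m\,d\zeta'
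\end{align*}
has a holomorphic solution on $G\times\{|t|<2\}$, with $|E|+|P|\le C\epsilon$. It depends holomorphically on the data.
\end{lemma}

\begin{proof}
Let $d(\zeta,t)=3-|t|-\ell(\zeta)/L$. The set $\{d>0\}$ contains $G\times\{|t|<2\}$ and is star-shaped in $\zeta$ with respect to $\zeta_0$. For holomorphic pairs on this set, put
$$\|(E,P)\|=\sup e^{-M\ell}\big(|E|+|P|+d^{1/2}|\partial_tE|\big).$$
We work in the ball $\|(E,P)\|\le ce^{-ML}$, with $c$ small. There $|E|+|P|+d^{1/2}|\partial_tE|\le c$.

Take two pairs in this ball, at distance $D$. The corresponding values of $f$ differ by at most $CDe^{M\ell}$. By Cauchy's estimate, their $t$-derivatives differ by at most $CDe^{M\ell}d^{-1}$. The values of $g_1\partial_tE+g_2$ differ by at most $CDe^{M\ell}d^{-1/2}$.

Along the segment, writing $\ell'=\ell(\zeta')$, we have $d(\zeta',t)=d(\zeta,t)+(\ell-\ell')/L$. In particular $d(\zeta,t)^{1/2}d(\zeta',t)^{-1}\le d(\zeta',t)^{-1/2}$. So the images of the two pairs are at distance at most
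$$CLD\int_0^\ell e^{-M(\ell-\ell')}\Big(\frac{\ell-\ell'}L\Big)^{-1/2}d\ell'\le CL^{3/2}M^{-1/2}D .$$
For large $M$ this is at most $D/2$. The image of $(0,0)$ is $(E_0,P_0)$, whose norm is at most $C\epsilon$. For small $\epsilon$, the contraction principle gives the solution. It is a uniform limit of Picard iterates, hence holomorphic in the data.
\end{proof}

\end{document}
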